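\documentclass{amsart}

\usepackage{amssymb, amsmath}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Real}{Re}
\newcommand{\dd}[1]{\mathrm{d}#1}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{Counting feedback cycles in graphs without $2$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many directed cycles of length $\ell$ can a graph on $n$ nodes contain if it has no $2$-cycles? Unless four divides $\ell$, a random tournament is asymptotically optimal. For the remaining lengths, Grzesik, Kr\'al', Lov\'asz and Volec conjectured that the carousel tournament is optimal, which they confirmed for $\ell=8$. We prove their conjecture for all $\ell$. The maximum exceeds the random count by the factor $1+2\sum_{j\geq1}(2/((2j-1)\pi))^\ell$, and every graph that comes close to the maximum is close to a carousel in edit distance. The proof starts from the fact that, without $2$-cycles, the symmetric part of a matrix dominates its rotational part. We turn this domination into a rearrangement inequality that can be iterated, and that bounds every even moment of the rotational part by the corresponding moment of one explicit integral operator.
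\end{abstract}

\maketitle

\section{Introduction}
When $n$ alternatives are compared in pairs, directed cycles record the inconsistencies among the outcomes. When $n$ agents regulate each other, directed cycles are the feedback loops of the system. In both settings, the relation between two nodes often points in at most one direction. The resulting graph has no $2$-cycles, and it is a \emph{tournament} if every pair of nodes is joined. The question of how many longer cycles such a graph can have goes back to Kendall and Babington Smith \cite{KBS40}.

Adding an edge destroys no cycle, so the maximum is attained by a tournament. A uniformly random tournament has $(1+o(1))\,\ell^{-1}(n/2)^\ell$ directed cycles of length $\ell\geq 3$ on average. Writing $C_\ell(\mathcal{G})$ for the number of such cycles in $\mathcal{G}$, the quantity of interest is therefore
\begin{equation}\label{eq:def_c}
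    c(\ell) := \lim_{n\to\infty}\ \max_{\mathcal{G}}\ \frac{C_\ell(\mathcal{G})}{\ell^{-1}(n/2)^\ell},
\end{equation}
where $\mathcal{G}$ ranges over all tournaments on $n$ nodes. The values $c(3)=1$ and $c(4)=4/3$ are classical \cite{KBS40, Colombo64, BH65}, and $c(5)=1$ was shown in \cite{KM17}. Grzesik, Kr\'al', Lov\'asz and Volec \cite{GKLV23} proved that $c(\ell)=1$ exactly when $\ell$ is not divisible by four.

For multiples of four, the random tournament is beaten by the \emph{carousel} $\mathcal{R}_n$. Its nodes are the residues modulo $n$, and $u\to v$ is an edge if $v-u$ is congruent to an integer strictly between $0$ and $n/2$. The carousel shows that $c(\ell)$ is at least
\begin{equation}\label{eq:def_gamma}
    \gamma_\ell := 1+2\sum_{j\geq1}\tau_j^\ell, \qquad\text{where}\quad \tau_j := \frac{2}{(2j-1)\pi}.
\end{equation}
It was conjectured in \cite{GKLV23} that $c(\ell)=\gamma_\ell$. That work confirmed the conjecture for $\ell=8$ and proved $c(\ell)\leq 1+(2/\pi+o(1))^\ell$ as $\ell\to\infty$. To our knowledge, no case with $\ell\geq12$ was known. The difficulty is that infinitely many eigenvalues contribute to \eqref{eq:def_gamma}, so a bound on the leading ones cannot give the exact value.

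We prove the conjecture for every length, with an upper bound that has no error term.

\begin{theorem}\label{thm:illustrate}
    Let $\ell\geq4$ be divisible by four. Every directed graph $\mathcal{G}$ on $n$ nodes without loops and $2$-cycles satisfies
    \begin{equation*}
        C_\ell(\mathcal{G}) \leq \frac{\gamma_\ell}{\ell}\Big(\frac{n}{2}\Big)^{\ell}.
    \end{equation*}
    The carousel attains this bound asymptotically, and hence $c(\ell)=\gamma_\ell$.
\end{theorem}

Together with \cite{GKLV23}, this determines $c(\ell)$ for all $\ell$. Theorems \ref{thm:count} and \ref{thm:stable} below say more. The former bounds all closed walks and includes a penalty for unbalanced degrees. The latter shows, with an explicit rate, that the carousel is asymptotically the only extremal graph. Such uniqueness was previously available for $\ell\in\{4,8\}$ \cite{Coregliano18, GKLV23}.

Graphs without $2$-cycles also arise in a different subject. Schwank and Drton \cite{SD26} show that a suitably concave stationary density determines the drift of a diffusion, provided that the dependence graph of the drift has no $2$-cycles. They split the trace of a squared Jacobian into a symmetric and a rotational contribution, and they observe that absence of $2$-cycles lets the former control the latter; the underlying trace inequality was used for linear drifts in \cite{DHADH23}. We use a similar split for the $\ell$-th power of an adjacency matrix. The rotation now works against the desired bound, so a sign is not enough and the control has to be sharp. To achieve this, we keep the domination entrywise and convert it into a comparison of decreasing rearrangements (Lemma \ref{lem:compare}). This comparison is the main new step. The differential identities of \cite{SD26} are not needed.

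Section \ref{sec:backgr} recalls the trace identity and sets up the rearrangements. Section \ref{sec:theory} contains all proofs, Section \ref{sec:numerics} evaluates the constants, and Section \ref{sec:rel_work} discusses related methods and remaining questions.

\subsection*{Notation}
Graphs are directed, have the node set $\{1,\ldots,n\}$, and have no loops. For $f,g\in\mathbb{R}^n$, we use the normalized product $\langle f,g\rangle := \frac1n\sum_u f_ug_u$ and its norm $\|f\|$. The same symbols denote the product and the norm of $L^2[0,1]$. The all-ones vector is $\one$, and $J:=\frac1n\one\one^T$ is the orthogonal projection onto its span. We write $|X|$ for the Frobenius norm of a matrix and $x_+:=\max(x,0)$.

\section{Background: Rotation and rearrangement}\label{sec:backgr}
Let $\mathcal{G}$ be a graph without $2$-cycles and let $A$ be its adjacency matrix. We rescale $A$ and split it into a symmetric part and a rotational part:
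\begin{equation}\label{eq:split}
    X:=\frac2n A = S+K, \qquad S:=\frac{A+A^T}{n}, \qquad K:=\frac{A-A^T}{n}.
\end{equation}
The trace of $A^\ell$ counts the closed walks of length $\ell$. Each cycle accounts for $\ell$ of these walks, and at most $\binom{\ell}{2}n^{\ell-1}$ of them repeat a node. Thus,
\begin{equation}\label{eq:walks}
    \tr(X^\ell) - \binom{\ell}{2}\frac{2^\ell}{n} \;\leq\; \frac{C_\ell(\mathcal{G})}{\ell^{-1}(n/2)^\ell} \;\leq\; \tr(X^\ell).
\end{equation}

For $\ell=2$, the two parts of $X$ separate exactly:
\begin{equation}\label{eq:trace_two}
    \tr(X^2) = |S|^2-|K|^2 .
\end{equation}
The left-hand side vanishes because there are no $2$-cycles. This is the mechanism of \cite{SD26}, and here it gives $|K|=|S|\leq1$. In fact, the cancellation happens separately for each pair of nodes. Since $A_{uv}A_{vu}=0$, we have
\begin{equation}\label{eq:entrywise}
    |K_{uv}| = S_{uv} \leq \tfrac1n, \qquad\text{and hence}\qquad 0\leq X_{uv}\leq (J+K)_{uv}.
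\end{equation}

To exploit \eqref{eq:entrywise}, we compare vectors with functions on the unit interval. The \emph{rearrangement} of $f\in\mathbb{R}^n$ is the step function $f^*$ on $[0,1]$ whose value on the $k$-th interval of length $1/n$ is the $k$-th largest of the numbers $|f_u|$. It satisfies $\|f^*\|=\|f\|$ and lies in the cone $\mathcal{C}$ of bounded, nonnegative, nonincreasing functions. For $\phi,\psi\in\mathcal{C}$, we write
\begin{equation*}
    \phi\preceq\psi \qquad\text{if}\qquad \int_0^s\phi(t)\,\dd{t}\leq\int_0^s\psi(t)\,\dd{t} \quad\text{for all } s\in[0,1].
\end{equation*}
This is the weak majorization order \cite{HLP52}. Every $\chi\in\mathcal{C}$ is a superposition of indicators of initial intervals. Therefore,
\begin{equation}\label{eq:dual}
    \phi\preceq\psi \quad\text{implies}\quad \langle\phi,\chi\rangle\leq\langle\psi,\chi\rangle \text{ for all } \chi\in\mathcal{C}.
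\end{equation}
Choosing first $\chi=\phi$ and then $\chi=\psi$ shows that $\phi\preceq\psi$ also implies $\|\phi\|\leq\|\psi\|$.

The model for all rotations will be the integral operator
\begin{equation}\label{eq:def_V}
    (V\phi)(t) := \int_0^{1-t}\phi(s)\,\dd{s}, \qquad t\in[0,1].
\end{equation}
Its kernel is the indicator of $\{s+t\leq1\}$, so $V$ is self-adjoint and preserves nonnegativity. It maps $\mathcal{C}$ into itself. If $\phi\preceq\psi$, then $V\phi\leq V\psi$ pointwise by definition, and in particular $V\phi\preceq V\psi$.

The functions $e_j(t):=\sqrt2\cos(t/\tau_j)$, $j\geq1$, form an orthonormal basis of $L^2[0,1]$. Direct integration gives $Ve_j=(-1)^{j-1}\tau_je_j$ and $\langle 1,e_j\rangle^2=2\tau_j^2$. By Parseval's identity,
\begin{equation}\label{eq:V_moments}
    \|V^m1\|^2 = 2\sum_{j\geq1}\tau_j^{2m+2} \qquad\text{for all integers } m\geq0.
\end{equation}
The right-hand side is the series in \eqref{eq:def_gamma} for $\ell=2m+2$.

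\section{Theoretical results}\label{sec:theory}
Until we return to closed walks, only the following property of $K$ matters.

\begin{definition}
    A real $n\times n$ matrix $K$ is a \emph{dominated rotation} if $K^T=-K$ and $|K_{uv}|\leq1/n$ for all $u,v$.
\end{definition}

By \eqref{eq:entrywise}, every graph without $2$-cycles gives rise to a dominated rotation. The next lemma compares all of them with the single operator $V$.

\begin{lemma}\label{lem:compare}
    If $K$ is a dominated rotation, then $(Kf)^*\preceq Vf^*$ for all $f\in\mathbb{R}^n$.
\end{lemma}
\begin{proof}
    The function $s\mapsto\int_0^s(Kf)^*$ is affine between consecutive multiples of $1/n$, and $s\mapsto\int_0^sVf^*$ is concave. It therefore suffices to compare the two at $s=k/n$. There, the first function equals the maximum of $\langle g,Kf\rangle$ over all $g\in\{0,\pm1\}^n$ with exactly $k$ nonzero entries. Fixing such a $g$, we have to show that
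    \begin{equation}\label{eq:to_show}
        \langle g,Kf\rangle\leq\int_0^s (Vf^*)(t)\,\dd{t}.
    \end{equation}

    We first reduce to $f\in\{0,\pm1\}^n$. Let $r_1>\dots>r_N$ be the distinct nonzero values of $|f_u|$ and set $r_{N+1}:=0$. Let $f^{(j)}_u:=\sgn(f_u)$ if $|f_u|\geq r_j$, and $f^{(j)}_u:=0$ otherwise. Then
    \begin{equation*}
        f=\sum_{j\leq N}(r_j-r_{j+1})f^{(j)} \qquad\text{and}\qquad f^*=\sum_{j\leq N}(r_j-r_{j+1})(f^{(j)})^*.
    \end{equation*}
    Thus \eqref{eq:to_show} for the vectors $f^{(j)}$ implies \eqref{eq:to_show} for $f$.

    Now let $f\in\{0,\pm1\}^n$ have $\alpha n$ nonzero entries. Then $(Vf^*)(t)=\min(\alpha,1-t)$, and the right-hand side of \eqref{eq:to_show} equals
    \begin{equation}\label{eq:area}
        \alpha s-\tfrac12(\alpha+s-1)_+^2 .
    \end{equation}
    Split the common support of $f$ and $g$ into the set $P$ where $g_u=f_u$ and the set $Q$ where $g_u=-f_u$. Denote their sizes by $pn$ and $qn$, so that $p+q\geq(\alpha+s-1)_+$. In the sum
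    \begin{equation*}
        \langle g,Kf\rangle=\frac1n\sum_{u,v}g_uK_{uv}f_v,
    \end{equation*}
    there are $\alpha sn^2$ pairs $(u,v)$ with $g_uf_v\neq0$. The pairs in $P\times P$ contribute $\frac1n\sum_{u,v\in P}f_uK_{uv}f_v$, which is zero by antisymmetry. The pairs in $Q\times Q$ contribute zero for the same reason. Each remaining pair contributes at most $n^{-2}$. Hence,
    \begin{equation*}
        \langle g,Kf\rangle\leq\alpha s-p^2-q^2\leq\alpha s-\tfrac12(p+q)^2,
    \end{equation*}
    which is at most \eqref{eq:area}.
\end{proof}

Since $V$ preserves the order $\preceq$, the lemma can be iterated. By induction,
\begin{equation}\label{eq:iterate}
    (K^mf)^*\preceq V^mf^* \qquad\text{for all } m\geq0 \text{ and } f\in\mathbb{R}^n.
\end{equation}
This extends the bound $|K|\leq1$ to all even moments.

\begin{theorem}\label{thm:moments}
    Let $K$ be a dominated rotation and let $\ell\geq2$ be even. Then
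    \begin{equation*}
        \tr\big((K^TK)^{\ell/2}\big)\leq2\sum_{j\geq1}\tau_j^\ell .
    \end{equation*}
\end{theorem}
\begin{proof}
    Write $\ell=2m+2$ and let $k_u$ be the $u$-th column of $nK$. As $K^T=-K$, the trace is the squared Frobenius norm of $K^{m+1}$. Summing over the columns gives
    \begin{equation}\label{eq:columns}
        \tr\big((K^TK)^{\ell/2}\big)=|K^{m+1}|^2=\frac1n\sum_{u}\|K^mk_u\|^2 .
    \end{equation}
    The entries of $k_u$ lie in $[-1,1]$, so $k_u^*\preceq1$. Then \eqref{eq:iterate} yields $(K^mk_u)^*\preceq V^m1$, and consequently $\|K^mk_u\|\leq\|V^m1\|$. The claim follows from \eqref{eq:V_moments}.
\end{proof}

\subsection{The number of cycles}
For $\ell>2$, the trace of $(J+K)^\ell$ contains mixed terms, and there is no exact splitting like \eqref{eq:trace_two}. An inequality survives, however. Its proof uses the location of the eigenvalues of a tournament \cite{BG68}, and it is close to the spectral argument by which \cite{GKLV23} treats the other lengths.

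\begin{proposition}\label{prop:split}
    Let $K$ be a dominated rotation and let $\ell\geq4$ be divisible by four. Then
    \begin{equation*}
        \tr\big((J+K)^\ell\big)\leq1+\tr(K^\ell)-\tfrac1{16}\|K\one\|^4 .
    \end{equation*}
\end{proposition}
\begin{proof}
    The matrix $M:=J+K$ has nonnegative entries. By the Perron--Frobenius theorem, its spectral radius $\rho$ is an eigenvalue with a nonnegative eigenvector. List the eigenvalues as $\lambda_k=a_k+ib_k$, with $\lambda_1=\rho$. Choose a unitary $U$ such that $U^*MU$ is triangular with this diagonal. Taking Hermitian and skew-Hermitian parts shows that $a_k$ and $b_k$ are the diagonal entries of $U^*JU$ and of $H:=-iU^*KU$, respectively.

    Since $J$ is positive semidefinite with trace one, we have $a_k\geq0$ and $\sum_ka_k=1$. In particular, $\rho\leq1$. Each $b_k$ is a convex combination of the eigenvalues of the Hermitian matrix $H$, and Jensen's inequality gives $b_k^\ell\leq(H^\ell)_{kk}$. Therefore,
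    \begin{equation*}
        \sum_kb_k^\ell\leq\tr(H^\ell)=\tr(K^\ell).
    \end{equation*}
    The segment from $ib_k$ to $\lambda_k$ has length $a_k$ and lies in the disk of radius $\rho$. Integrating the derivative of $z^\ell$ along it yields
    \begin{equation}\label{eq:segment}
        \Real(\lambda_k^\ell)\leq\Real\big((ib_k)^\ell\big)+\ell\rho^{\ell-1}a_k=b_k^\ell+\ell\rho^{\ell-1}a_k .
    \end{equation}
    We sum \eqref{eq:segment} over $k\geq2$ and add $\lambda_1^\ell$ to find that
    \begin{equation}\label{eq:with_rho}
        \tr(M^\ell)\leq\rho^\ell+\ell\rho^{\ell-1}(1-\rho)+\tr(K^\ell)\leq1-(1-\rho)^2+\tr(K^\ell).
    \end{equation}
    The last step uses $1-\rho^\ell-\ell\rho^{\ell-1}(1-\rho)=(1-\rho)^2\sum_{j=0}^{\ell-2}(j+1)\rho^j$.

    It remains to bound $1-\rho$ from below. Let $x\geq0$ satisfy $Mx=\rho x$ and $\|x\|=1$. Then $\rho=\langle x,Mx\rangle=\langle x,\one\rangle^2$, and so $Kx=\rho x-\sqrt\rho\,\one$. It follows that $\|Kx\|^2=\rho(1-\rho)$ and $\|\one-\sqrt\rho\,x\|^2=1-\rho$. The operator norm of $K$ is at most $|K|\leq1$, so
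    \begin{equation*}
        \|K\one\|\leq\sqrt\rho\,\|Kx\|+\|\one-\sqrt\rho\,x\|\leq2\sqrt{1-\rho}.
    \end{equation*}
    Inserting this into \eqref{eq:with_rho} completes the proof.
\end{proof}

If $\ell\geq3$ is not divisible by four, then $\Real((ib_k)^\ell)\leq0$ in \eqref{eq:segment}, and the same computation recovers the bound $c(\ell)\leq1$ of \cite{GKLV23}. Rotation can thus add cycles only when four divides $\ell$. Theorem \ref{thm:moments} says how many.

\begin{theorem}\label{thm:count}
    Let $\mathcal{G}$ be a graph without $2$-cycles, and define $X$ and $K$ by \eqref{eq:split}. If $\ell\geq4$ is divisible by four, then
    \begin{equation*}
        \tr(X^\ell)\leq\gamma_\ell-\tfrac1{16}\|K\one\|^4 .
    \end{equation*}
    For the carousel $\mathcal{R}_n$, the left-hand side tends to $\gamma_\ell$ as $n\to\infty$.
\end{theorem}
\begin{proof}
    By \eqref{eq:entrywise}, we have $\tr(X^\ell)\leq\tr((J+K)^\ell)$. Moreover, $K^\ell=(K^TK)^{\ell/2}$. The inequality now follows from Proposition \ref{prop:split} and Theorem \ref{thm:moments}.

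    For the carousel, $X$ is circulant. With $h:=\lfloor(n-1)/2\rfloor$, its eigenvalues are
    \begin{equation*}
        \mu_k=\frac2n\sum_{s=1}^{h}e^{2\pi iks/n}, \qquad -\frac n2<k\leq\frac n2 .
    \end{equation*}
    For fixed $k$, they converge to $2\int_0^{1/2}e^{2\pi ikt}\,\dd{t}$. This limit is $1$ for $k=0$, it is $2i/(\pi k)$ for odd $k$, and it is zero otherwise. Summing the geometric series shows that $|\mu_k|\leq2/(n|\sin(\pi k/n)|)\leq1/|k|$ for $k\neq0$. By dominated convergence, $\sum_k\mu_k^\ell\to\gamma_\ell$.
\end{proof}

Theorem \ref{thm:illustrate} follows from Theorem \ref{thm:count} and \eqref{eq:walks}. For even $n$, the carousel is made a tournament by orienting its antipodal pairs arbitrarily, which destroys no cycle.

\subsection{Near-extremal graphs}
We now trace the cases of near equality. Two graphs on the same nodes \emph{differ in the pair} $\{u,v\}$ if they do not have the same edges between $u$ and $v$.

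\begin{theorem}\label{thm:stable}
    Let $\ell\geq4$ be divisible by four and let $\delta\geq0$. Assume that a graph $\mathcal{G}$ without $2$-cycles satisfies $\tr(X^\ell)\geq\gamma_\ell-\delta$. Then, after relabeling its nodes, $\mathcal{G}$ differs from $\mathcal{R}_n$ in at most
    \begin{equation*}
        6\Big(\frac\pi2\Big)^{\ell/4-1}\delta^{1/4}n^2+\frac n2
    \end{equation*}
    pairs.
\end{theorem}
\begin{proof}
    Write $\ell=2m+2$, so that $m\geq1$. Theorem \ref{thm:count} gives $\|K\one\|\leq2\delta^{1/4}$. Proposition \ref{prop:split} gives $\tr(K^\ell)\geq\|V^m1\|^2-\delta$. By \eqref{eq:columns}, some column $f$ of $nK$ then satisfies
    \begin{equation}\label{eq:good_column}
        \|K^mf\|^2\geq\|V^m1\|^2-\delta .
    \end{equation}

    \emph{Step 1: A single application of $K$ is nearly extremal.} Set $\phi:=(Kf)^*$ and $\psi:=V1$, that is, $\psi(t)=1-t$. Lemma \ref{lem:compare} shows that $\phi\preceq\psi$. Hence $\Lambda:=V(\psi-\phi)$ satisfies $0\leq\Lambda\leq V\psi\leq\psi$ pointwise. Applying \eqref{eq:iterate} to $Kf$ gives $\|K^mf\|\leq\|V^{m-1}\phi\|$. Together with \eqref{eq:good_column} and self-adjointness of $V$, this yields
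    \begin{align*}
        \delta&\geq\|V^{m-1}\psi\|^2-\|V^{m-1}\phi\|^2=\langle\psi-\phi,V^{2m-2}(\psi+\phi)\rangle\\
        &\geq\langle\psi-\phi,V^{2m-2}\psi\rangle=\langle\Lambda,V^{2m-2}1\rangle,
    \end{align*}
    where the second inequality is \eqref{eq:dual} with $\chi=V^{2m-2}\phi$. The eigenfunction $\cos(\pi t/2)$ of $V$ lies between $\psi$ and $1$, so $V^{2m-2}1\geq\tau_1^{\ell-4}\psi\geq\tau_1^{\ell-4}\Lambda$. Therefore,
    \begin{equation*}
        \delta\geq\tau_1^{\ell-4}\|\Lambda\|^2\geq\tau_1^{\ell-4}\langle\Lambda,1\rangle^2 .
    \end{equation*}
    On the other hand, $\langle\Lambda,1\rangle=\langle\psi-\phi,\psi\rangle\geq\frac12(\|\psi\|^2-\|\phi\|^2)$ and $\|\psi\|^2=\frac13$. We conclude that
    \begin{equation*}
        \|Kf\|^2\geq\tfrac13-\varepsilon, \qquad\text{where}\quad \varepsilon:=2(\pi/2)^{\ell/2-2}\sqrt\delta .
    \end{equation*}
    The left-hand side is convex in $f\in[-1,1]^n$. So there is also a sign vector $\sigma\in\{\pm1\}^n$ with $\|K\sigma\|^2\geq\frac13-\varepsilon$.

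    \emph{Step 2: Up to signs, $K$ is nearly transitive.} Set $K'_{uv}:=\sigma_uK_{uv}\sigma_v$ and $d:=K'\one$. Then $\|d\|=\|K\sigma\|$. Relabel the nodes so that $d_1\geq\dots\geq d_n$. Let $T_{uv}:=\sgn(v-u)/n$ and $y:=T\one$, so that $y_u=(n+1-2u)/n$ and $\|y\|^2\leq\frac13$. As in Landau's condition on score sequences \cite{Landau53}, antisymmetry gives
    \begin{equation*}
        \sum_{u\leq k}d_u=\sum_{u\leq k<v}K'_{uv}\leq\sum_{u\leq k<v}T_{uv}=\sum_{u\leq k}y_u
    \end{equation*}
    for all $k$, with equality for $k=n$. Since $d$ is nonincreasing, summation by parts shows that $\langle d,d\rangle\leq\langle y,d\rangle$. It follows that
    \begin{equation}\label{eq:weighted_flips}
        \varepsilon\geq\|y\|^2-\|d\|^2\geq\langle y,y-d\rangle=\frac2{n^2}\sum_{u<v}(v-u)(T_{uv}-K'_{uv}).
    \end{equation}
    Let $N$ be the number of pairs $u<v$ with $K'_{uv}\neq T_{uv}$. For each of them, $T_{uv}-K'_{uv}\geq1/n$. Every value of $v-u$ occurs for fewer than $n$ pairs, so the $k$-th smallest of the $N$ gaps is at least $k/n$. The gaps thus sum to at least $N^2/(2n)$, and \eqref{eq:weighted_flips} implies $N\leq\sqrt\varepsilon\,n^2$.

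    \emph{Step 3: Comparison with the carousel.} Let $\mathcal{G}^0$ be the tournament with rotational part $K^0_{uv}:=\sigma_uT_{uv}\sigma_v$. It differs from $\mathcal{G}$ in $N$ pairs. Place node $u$ on the circle $\mathbb{R}/\mathbb{Z}$ at the point $\theta_u:=u/(2n)+(1-\sigma_u)/4$. These points are distinct, and $u\to v$ is an edge of $\mathcal{G}^0$ if and only if $\theta_v-\theta_u\in(0,\frac12)$ modulo one. In the resulting cyclic order, the out-neighbors of $u$ are therefore the next $d_u^+$ nodes, where
    \begin{equation*}
        d_u^+=\frac{n-1}2+\frac n2(K^0\one)_u .
    \end{equation*}
    In the carousel with the same cyclic order, they are the next $h=\lfloor(n-1)/2\rfloor$ nodes. Each pair in which the two graphs differ carries an edge of $\mathcal{G}^0$ that is missing from the carousel. The number of such pairs is at most
    \begin{equation*}
        \sum_u|d_u^+-h|\leq\frac n2+\frac n2\sum_u|(K^0\one)_u|\leq\frac n2+\frac{n^2}2\|K\one\|+2N .
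    \end{equation*}
    Here we used that changing one pair alters two row sums by at most $2/n$ each. In total, $\mathcal{G}$ differs from the carousel in at most $(3\sqrt\varepsilon+\delta^{1/4})n^2+n/2$ pairs. The claim follows because $3\sqrt2+1<6$.
\end{proof}

\begin{corollary}\label{cor:unique}
    Let $\ell\geq4$ be divisible by four, and let $\mathcal{G}_n$ be graphs on $n$ nodes without $2$-cycles. Then $C_\ell(\mathcal{G}_n)=(\gamma_\ell+o(1))\,\ell^{-1}(n/2)^\ell$ if and only if, after relabeling, $\mathcal{G}_n$ differs from $\mathcal{R}_n$ in $o(n^2)$ pairs.
\end{corollary}
\begin{proof}
    Necessity follows from \eqref{eq:walks} and Theorem \ref{thm:stable}. Conversely, each pair lies on $O(n^{\ell-2})$ cycles of length $\ell$, so changing $o(n^2)$ pairs of the carousel changes its count by $o(n^\ell)$.
\end{proof}

\section{Numerical illustration}\label{sec:numerics}
Although they are defined through $\pi$, the constants $\gamma_\ell$ are rational. Indeed, the partial fraction expansion of the tangent reads
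\begin{equation*}
    \tan z=\sum_{j\geq1}\frac{2z}{\tau_j^{-2}-z^2}=\sum_{m\geq0}\Big(2\sum_{j\geq1}\tau_j^{2m+2}\Big)z^{2m+1}, \qquad |z|<\frac\pi2 .
\end{equation*}
For multiples of four, $c(\ell)-1$ is thus the coefficient of $z^{\ell-1}$ in $\tan z$. Table \ref{tab:values} lists the first values.

\begin{table}[ht]
    \centering
    \begin{tabular}{r|l|l|l}
        $\ell$ & $c(\ell)-1$ & decimal value & $(2/\pi)^{\ell-2}$\\ \hline
        $4$ & $1/3$ & $0.33333$ & $0.40528$\\
        $8$ & $17/315$ & $0.05397$ & $0.06657$\\
        $12$ & $1382/155925$ & $0.00886$ & $0.01093$\\
        $16$ & $929569/638512875$ & $0.00146$ & $0.00180$
    \end{tabular}
    \medskip
    \caption{The excess of the maximum over the random count. The values in the first two rows were known. The last column is the bound on $c(\ell)-1$ obtained from the Frobenius and operator norms of $K$ alone.}
    \label{tab:values}
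\end{table}

The last column shows what the iteration gains. A dominated rotation has operator norm at most $2/\pi$, as one sees by letting $\ell\to\infty$ in Theorem \ref{thm:moments}; this is the limiting form of Pick's inequality \cite{Pick22}. Combining it with $|K|\leq1$ gives $\tr(K^\ell)\leq(2/\pi)^{\ell-2}$. This has the right exponential order, but it exceeds the sharp bound by a factor that tends to $\pi^2/8$.

The comparison can also be followed by hand. Three applications of \eqref{eq:def_V} give
\begin{equation*}
    V1=1-t, \qquad V^21=\frac{1-t^2}2, \qquad V^31=\frac{1-t}2-\frac{(1-t)^3}6 .
\end{equation*}
The squared norm of the last function is $\frac1{12}-\frac1{30}+\frac1{252}=\frac{17}{315}$. This agrees with the value $c(8)=332/315$ found in \cite{GKLV23}.

\section{Outlook and related work}\label{sec:rel_work}
The closest earlier work is \cite{GKLV23}. It poses the problem in its present form, identifies the constants \eqref{eq:def_gamma}, and already studies the antisymmetric part of a tournament by spectral methods. Our argument departs from it by following the whole distribution of the entries of $K^mf$, in place of individual eigenvalues or norms. Dominating an operator by a one-dimensional model acting on rearrangements is a classical technique of analysis, found in Calder\'on's interpolation theory \cite{Calderon66} and in Talenti's comparison theorem \cite{Talenti76}. For $f=\one$, Lemma \ref{lem:compare} is a version of Landau's inequalities \cite{Landau53}.

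Our results determine the maximum number of cycles only to leading order in $n$. Is the carousel exactly extremal when $n$ is large and odd? This holds for $\ell=4$ \cite{Colombo64, BH65}. For longer cycles, one would need a finer stability estimate than Theorem \ref{thm:stable}, whose exponent we have not tried to optimize. Closed walks also stop being a good substitute for cycles when $\ell$ grows quickly with $n$; see \cite{DW26} for Hamiltonian cycles.

Finally, the comparison with $V$ bounds the rotation from above only. The problem of Linial and Morgenstern \cite{LM16, CGKN20}, which asks for the fewest $4$-cycles in a tournament with a given number of $3$-cycles, calls for a lower bound on $\tr(K^4)$ in terms of $\|K\one\|$. Our method does not provide one.

\end{document}
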